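\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb H}
\newcommand{\PSL}{\mathrm{PSL}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\sys}{sys}

\title[McShane's identity for cone angles less than $2\pi$]{McShane's Identity for Hyperbolic Cone-Surfaces with Cone Angles Less than $2\pi$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tan, Wong and Zhang proved McShane's identity for hyperbolic cone-surfaces with cone angles at most $\pi$. We extend it to cone angles less than $2\pi$, with lengths read from the holonomy. Give a cone point of angle $\theta$ the signed radius $\log\tan(\theta/4)$. We show that all non-peripheral simple closed curves have hyperbolic holonomy if and only if any two cone points are further apart than the sum of their radii, and that the identity then holds unchanged. In particular it holds whenever any two cone angles sum to at most $2\pi$, and this bound is sharp. Cusps and geodesic boundary are allowed.
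\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Our subject begins with the following result from McShane's thesis.

\begin{thm}[McShane \cite{Mc1}]
The lengths of the simple closed geodesics $\gamma$ on a once-punctured hyperbolic torus satisfy
\[
\sum_\gamma\frac1{1+\exp|\gamma|}=\frac12 .
\]
\end{thm}

This was extended to all cusped surfaces by McShane \cite{Mc2}, to surfaces with geodesic boundary by Mirzakhani \cite{Mir}, and to cone-surfaces by Tan, Wong and Zhang \cite{TWZ}. We recall the last of these results in the form that we shall generalize.

Let $M$ be a connected oriented hyperbolic cone-surface of finite area, other than a pair of pants. Its cusps, cone points and closed boundary geodesics are its \emph{geometric boundary components} $\Delta_0,\Delta_1,\dots$. The \emph{complex length} $L_j$ of $\Delta_j$ is $0$ for a cusp, $i\theta$ for a cone point of angle $\theta$, and the usual length for a boundary geodesic. An \emph{interior curve} is an isotopy class of essential non-peripheral simple closed curves in $M-\bigcup\Delta_j$. We write $|\gamma|$ for the translation length of the holonomy of an interior curve $\gamma$. If $\gamma$ is realized by a closed geodesic, this is its length.

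Using principal logarithms, put
\[
G(x,y)=\frac2x\Big(\log\big(1+e^{(x-y)/2}\big)-\log\big(1+e^{(-x-y)/2}\big)\Big),\qquad G(0,y)=\frac2{1+e^{y/2}} .
\]
The identity in question is
\begin{equation}\label{e:id}
\sum_{\alpha,\beta}G(L_0,|\alpha|+|\beta|)+\frac12\sum_{j\ge1}\sum_\beta\Big(G(L_0,|\beta|+L_j)+G(L_0,|\beta|-L_j)\Big)=1 .
\end{equation}
The first sum runs over the isotopy classes of embedded pairs of pants bounded by $\Delta_0$ and two interior curves $\alpha,\beta$. The second runs over those bounded by $\Delta_0$, $\Delta_j$ and an interior curve $\beta$.

\begin{thm}[Tan--Wong--Zhang {\cite[Theorem 1.8]{TWZ}}]\label{t:TWZ}
If all cone angles of $M$ are at most $\pi$, then \eqref{e:id} holds.
\end{thm}

Once a cone angle exceeds $\pi$, interior curves need not be realized by geodesics, and the proof in \cite{TWZ} breaks down. Its authors note in \cite{TWZs} that it is unclear how to relax their hypothesis, which is still imposed in the recent work \cite{JL}. Larger angles have been treated on the one-cone torus \cite{TWZ}. For the four-holed sphere, Maloni, Palesi and Tan \cite{MPT} proved an identity for characters satisfying Bowditch's conditions, and McShane \cite{Mc3} studied the case of three cusps and one large cone angle. Huang \cite{Hu} extended the Birman--Series theorem to large angles and obtained a different identity, over immersed half-pants, for a closed surface with a marked point. Anagnostou and Norbury \cite{AN} showed by intersection theory that Mirzakhani's polynomials still give Weil--Petersson volumes when any two cone angles sum to less than $2\pi$.

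In this paper we show that \eqref{e:id} survives the loss of the geodesics. The simplest new case is the following, in which the genus is arbitrary.

\begin{thm}\label{t:one}
Let $M$ be a closed hyperbolic surface with a single cone point, of angle $\theta\in(0,2\pi)$. Then every interior curve has hyperbolic holonomy, and
\[
\sum 2\tan^{-1}\left(\frac{\sin\frac\theta2}{\cos\frac\theta2+\exp\frac{|\alpha|+|\beta|}2}\right)=\frac\theta2 ,
\]
where the sum is over the pairs of pants bounded by $\alpha$, $\beta$ and the cone point.
\end{thm}

When there are several cone points, the distances between them matter.

\begin{defn}
For $\theta\in(0,2\pi)$ let $r(\theta)=\log\tan(\theta/4)$. We call $M$ \textbf{separated} if any two distinct cone points $P,P'$, of angles $\theta,\theta'$, satisfy
\[
d_M(P,P')>r(\theta)+r(\theta').
\]
\end{defn}

Our main theorem says that \eqref{e:id} is true whenever all the lengths in it are positive, and it identifies the surfaces for which they are.

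\begin{thm}\label{t:main}
Let all cone angles of $M$ lie in $(0,2\pi)$.
\begin{itemize}
\item[(i)] Every interior curve has hyperbolic holonomy if and only if $M$ is separated.
\item[(ii)] If $M$ is separated, then for every choice of $\Delta_0$ the series in \eqref{e:id} converge absolutely and \eqref{e:id} holds.
\item[(iii)] Suppose that $d_M(P,P')<r(\theta)+r(\theta')$ for two distinct cone points. Then some interior curve has elliptic holonomy. If $M$ is not a four-holed sphere, the first series in \eqref{e:id} diverges, whatever values are chosen for the complex lengths and logarithms.
\end{itemize}
\end{thm}

Since $r(\theta)+r(\theta')\le0$ exactly when $\theta+\theta'\le2\pi$, we obtain the optimal condition on the angles alone.

\begin{cor}\label{c:angles}
If all cone angles are less than $2\pi$ and any two of them sum to at most $2\pi$, then \eqref{e:id} holds. Conversely, prescribe a genus, a number of cusps, and cone angles in $(0,2\pi)$, giving positive area and not a pair of pants. If two of the angles sum to more than $2\pi$, then some surface with these data and no boundary geodesics is as in Theorem \ref{t:main}(iii).
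\end{cor}

The remaining surfaces satisfy the identity after clusters of cone points have been merged.

\begin{cor}\label{c:all}
Let all cone angles of $M$ lie in $(0,2\pi)$. There is a possibly empty family of disjoint discs in $M$, each containing at least two cone points and no cusps, whose complement has the holonomy of a separated cone-surface $M'$. The boundary of each disc becomes a cone point or a cusp of $M'$, and \eqref{e:id} holds on $M'$ unless $M'$ is a pair of pants.
\end{cor}

\begin{rmk}
(i) If $\Delta_j$ has angle greater than $\pi$, the corresponding terms of \eqref{e:id} are negative for large $|\beta|$. So the identity is no longer a decomposition of a set of rays into gaps.

(ii) We do not treat angles $\ge2\pi$. At $\theta=2\pi$ every summand in Theorem \ref{t:one} would vanish.

(iii) If $d_M(P,P')=r(\theta)+r(\theta')$, then some interior curve is parabolic. Corollary \ref{c:all} applies, but we do not decide whether \eqref{e:id} holds on $M$ itself with that length taken to be $0$.
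\end{rmk}

\section{The organization of the paper}

We decrease the cone angles until Theorem \ref{t:TWZ} applies, and return by analytic continuation, a method used for other deformations in \cite{AMS,TWZ,TWZ2}. The difficulty is to prove that lengths grow linearly with word length all along the way.

In \S\ref{s:conv} we collect standard facts. In \S\ref{s:pants} we study pairs of pants and build pleated surfaces which fold near the large cone points. In \S\ref{s:energy} we use the energy of harmonic maps to show that a positive lower bound on lengths forces linear growth, and that the holonomy then determines the cone-surface. In \S\ref{s:four} and \S\ref{s:systole} we obtain such a lower bound for separated surfaces. The theorems are proved in \S\ref{s:proofs}.

Several of our tools are borrowed. Pleated surfaces are due to Thurston \cite{Th}; see \cite{GKW} for folded ones, and \cite{CS} for the treatment of cone points by monogons. The volume count in Lemma \ref{l:pants} is a form of the refined Milnor--Wood inequality, compare \cite{DT}. Energy functions on Teichm\"uller space are studied in \cite{Tr,GW}, and our use of the Bochner formula follows \cite{SY}. The notion of stability is modelled on Minsky's \cite{Min}; for small cone angles see Nair \cite{Na}. The merging of cone points is the hyperbolic version of a construction in \cite{Th2}.

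\section{Conventions and standard facts}\label{s:conv}

The terms of \eqref{e:id} are the gap functions of \cite{TWZ} divided by $L_0/2$. For the first sum this is immediate. For the second, apply the factorization $\cosh y+\cosh z=\frac12e^z(1+e^{y-z})(1+e^{-y-z})$ to the gap
\[
\frac{L_0}2-\frac12\log\frac{\cosh\frac{L_j}2+\cosh\frac{|\beta|+L_0}2}{\cosh\frac{L_j}2+\cosh\frac{|\beta|-L_0}2}.
\]

Let $S$ be a closed oriented surface with $n\ge1$ punctures which has an interior curve, and let $\mathcal T$ be its Teichm\"uller space. Boundary curves are oriented with the surface on their left. Thus the holonomy about a cone point is a clockwise rotation. We often write $\gamma$ for $\rho(\gamma)$. We use the following facts.

\smallskip
\noindent\textbf{(F1) Cone metrics} \cite{McO,Troy,Ju,ST1,ST2}. Let $X\in\mathcal T$, and let $\theta\in[0,2\pi)^n$ satisfy $\sum\theta_i<2\pi|\chi(S)|$. There is a unique conformal hyperbolic metric $g_{X,\theta}$ with these cone angles, where $0$ means a cusp. We denote this cone-surface by $(X,\theta)$. The metric increases when the angles decrease. The metric (smoothly on compact subsets of $S$), its holonomy, and the distances between cone points depend continuously on $(X,\theta)$. For fixed $\theta$, the expression $\int|\varphi|^2/g_{X,\theta}$ defines a continuous norm on the bundle of integrable holomorphic quadratic differentials.

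\smallskip
\noindent\textbf{(F2) Volume} \cite{BIW,DT}. A representation $\rho$ of a surface group in $\PSL(2,\mathbb R)$ has a volume $\Vol(\rho)$, which is $2\pi$ times its Toledo invariant. It is additive under cutting along curves. It is the signed area of any equivariant triangulation whose vertices are sent to fixed points of the corresponding peripheral elements. For an orbifold group it is the integral of the area form pulled back by any equivariant map. For the holonomy of a cone-surface it is the area.

\smallskip
\noindent\textbf{(F3) Stability.} Fix a free basis of $\pi_1S$, with word length $\|\cdot\|$, and a point $o\in\HH^2\subset\HH^3$. Call $\rho$ \emph{$K$-stable} if
\[
d(o,\rho(v)o)\ge\|v\|/K-K
\]
for every subword $v$ of a power of a cyclically reduced word representing an interior curve. Call it \emph{stable} if it is $K$-stable for some $K$. The first condition is closed, and implies $|\gamma|\ge\|\gamma\|/K$. By the local-to-global principle for quasi-geodesics, stability is an open condition in $\mathrm{Hom}(\pi_1S,\PSL(2,\mathbb C))$, with $K$ locally uniform; the proof in \cite[Lemma 3.2]{Min} applies to any family of words. The number of interior curves with $\|\gamma\|\le t$ is bounded by a polynomial in $t$ \cite{BS}.

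\smallskip
Let $\sys(\rho)$ be the infimum of $|\gamma|$ over all interior curves.

\begin{defn}
A representation $\rho:\pi_1S\to\PSL(2,\mathbb R)$ is \textbf{admissible} if the loop about the $i$th puncture maps to a clockwise rotation through an angle $\theta_i\in2\pi\mathbb Q\cap(0,2\pi)$, $\theta_i\ne\pi$, and if
\[
\Vol(\rho)=2\pi|\chi(S)|-\sum\theta_i>0,\qquad\sys(\rho)>0 .
\]
\end{defn}

\section{Calculating with pairs of pants}\label{s:pants}

We work in the upper half-plane. Every isometry which preserves orientation and does not fix $\infty$ has a unique representative
\[
N(x,a,R)=\frac1R\begin{pmatrix}x-a&a^2-x^2-R^2\\1&-x-a\end{pmatrix},\qquad R>0 .
\]
It has trace $-2a/R$ and acts by $z\mapsto v-R^2/(z-u)$, where $u=x+a$ and $v=x-a$. If $|a|<R$, it is the clockwise rotation about $x+i\sqrt{R^2-a^2}$ through the angle $\theta$ with $\cos(\theta/2)=-a/R$. Otherwise its fixed points lie between $u$ and $v$. Multiplying out gives
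\begin{equation}\label{e:tr}
-\tr\big(N(x,a,R)N(x',a',R')\big)=\frac{(x-x')^2+R^2+R'^2-(a+a')^2}{RR'} .
\end{equation}
This product fixes $\infty$ if and only if $x'=x+a+a'$. Its diagonal entries are then $-R/R'$ and $-R'/R$, and if $R=R'$ it acts by $z\mapsto z-2(a+a')$.

Note that $\cosh r(\theta)=1/\sin\frac\theta2$ and $\sinh r(\theta)=-\cot\frac\theta2$. So for rotations $N,N'$ through $\theta,\theta'$ about points at distance $d$, formula \eqref{e:tr} becomes
\begin{equation}\label{e:rot}
-\tfrac12\tr NN'=1+\sin\tfrac\theta2\sin\tfrac{\theta'}2\big(\cosh d-\cosh(r(\theta)+r(\theta'))\big).
\end{equation}
This number is at least $-\cos\frac{\theta+\theta'}2$, and hence exceeds $-1$.

In the rest of this section $\rho$ is admissible. Put $c(\alpha)=\cosh(|\alpha|/2)$ for an interior curve, and $c(\alpha)=\cos(\theta_i/2)$ for the $i$th puncture. Let $\Pi\subset S$ be a pair of pants with boundary loops $\beta,\alpha,\alpha'$, where $\beta\alpha\alpha'=1$ and $\beta$ is an interior curve. Write $c=c(\alpha)$, $c'=c(\alpha')$ and $|\beta|=2b$.

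\begin{lem}\label{l:pants}
Conjugate $\rho$ so that $\beta$ fixes $\infty$. Then $\alpha=N(x,a,R)$ and $\alpha'=N(x',a',R')$ with $-a/R=c$ and $-a'/R'=c'$. In particular, the product of the lifts of $\alpha,\alpha'$ with traces $2c,2c'$ has trace $-2\cosh b$.
\end{lem}

\begin{proof}
Choose a fixed point $p_\alpha$ of $\alpha$ in $\HH^2\cup\partial\HH^2$, and let $D_\alpha$ be the triangle $(p_\alpha,\alpha\infty,\infty)$. Define $D_{\alpha'}$ likewise. These two triangles triangulate $\Pi$. The two sides of $D_\alpha$ at $p_\alpha$ are identified by $\alpha$, and similarly for $\alpha'$. The third sides are identified with each other, because $\alpha^{-1}\infty=\alpha'\infty$.

If $\alpha$ is a rotation through $\theta$, then $D_\alpha$ has signed area $\pi-\theta$. If $\alpha$ is hyperbolic, the signed area is at most $\pi$, with equality only if $\alpha$ does not fix $\infty$ and $a<0$. Hence $\Vol(\rho|_\Pi)$ is at most $2\pi$ minus the sum of the angles at the punctures of $\Pi$.

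Extend $\Pi$ to a pants decomposition of $S$. The upper bounds for its members add up to $\Vol(\rho)$, so each of them is attained. This gives the assertion for hyperbolic $\alpha$ or $\alpha'$, and for rotations it is automatic.
\end{proof}

Normalize further so that $\beta(z)=e^{-2b}z$. The left side of the oriented axis $\Lambda$ of $\beta$ is then $\operatorname{Re}z>0$. Solving $\alpha\alpha'=\beta^{-1}$ gives $R=e^bR'$ and
\begin{equation}\label{e:uv}
u=\alpha^{-1}\infty=R\,\frac{ce^{-b}+c'}{\sinh b},\qquad v=\alpha\infty=R\,\frac{ce^{b}+c'}{\sinh b}.
\end{equation}
If $\alpha$ is a rotation through $\theta$, its centre therefore lies at signed distance $\delta$ to the left of $\Lambda$, where
\begin{equation}\label{e:depth}
\sinh\delta=\frac{c\cosh b+c'}{\sin\frac\theta2\,\sinh b}.
\end{equation}

Say that two oriented geodesics \emph{face each other} if each lies to the left of the other.

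\begin{lem}\label{l:collar}
Let $\eta>0$, let $b$ be sufficiently small in terms of $\eta$, and suppose that $c+c'\ge\eta$. Define $w$ by $\sinh w=\eta/(2\sinh b)$. Then:
\begin{itemize}
\item[(i)] $\Lambda$ and $\alpha\Lambda$ face each other at distance at least $2w$;
\item[(ii)] if $\alpha$ is a rotation, then $\delta\ge w$;
\item[(iii)] if $|\alpha|=|\beta|$, then $\Lambda$ and the axis of $\alpha$ face each other at distance at least $w$.
\end{itemize}
If every pair of pants adjacent to $\beta$ satisfies $c+c'\ge\eta$, then every interior curve crossing $\beta$ is hyperbolic, of length at least $w$.
\end{lem}

\begin{proof}
Since $c,c'>-1$, we have $ce^{\pm b}+c'\ge\eta/2$ for small $b$. So $u,v\ge R\sinh w$, which gives (ii). The geodesics $\alpha\Lambda$ and $\alpha^{-1}\Lambda$ have endpoints $v,\,v+R^2/u$ and $u,\,u+R^2/v$. Both lie to the left of $\Lambda$, at the distance $d$ given by $\sinh^2(d/2)=uv/R^2$. This proves (i).

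In (iii), the fixed points of $\alpha$ lie in $[u,v]$. So its axis lies to the left of $\Lambda$, at a distance $d$ with
\[
\cosh d\ge\frac{v+u}{v-u}\ge\frac\eta{\cosh b\sinh b}\ge\cosh w .
\]
The roles of $\alpha$ and $\beta$ can be exchanged, and (iii) follows.

Finally, put a curve in minimal position with respect to $\beta$. Each of its arcs in $S-\beta$ spans, together with $\beta$, a pair of pants. Consider the successive lifts of $\beta$ crossed by a lift of the curve. By (i) and (iii), their axes are at least $w$ apart, and each separates its predecessor from its successor. The holonomy of the curve shifts this sequence, so it is hyperbolic of length at least $w$.
\end{proof}

The last paragraph uses $\rho$ only on the complement of $\beta$. It therefore applies to any representation whose pairs of pants adjacent to $\beta$ satisfy Lemma \ref{l:pants} and $c+c'\ge\eta$.

\begin{lem}\label{l:pleat}
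For every interior curve $\gamma$ there are a marked cone-surface $M_\gamma$, with angles $\min(\theta_i,2\pi-\theta_i)$, and a $\rho$-equivariant $1$-Lipschitz map $f$ from the universal cover of $M_\gamma$ minus its cone points to $\HH^2$, with the following properties. The map $f$ is a local isometry almost everywhere, and it sends each lift of the closed geodesic $\gamma$ isometrically onto its axis.
\end{lem}

\begin{proof}
Extend $\gamma$ to a pants decomposition. For each pair of pants, glue abstract copies of $D_\alpha$ and $D_{\alpha'}$ by the identifications in the proof of Lemma \ref{l:pants}. The triangles are nondegenerate, and the angle of $D_\alpha$ at a finite vertex is $\min(\theta,2\pi-\theta)$. The inclusions of the triangles define $f$, which folds along the third side of a triangle of negative signed area.

The horocyclic holonomy about an ideal vertex depends only on the identifications of sides. So the metric completion adds, for each interior boundary curve, a closed geodesic whose length is its translation length under $\rho$ \cite[Chapter 3]{Th}. The map $f$ extends to the completion. It is isometric on the added geodesics, since they are limits of edges. Now glue the pairs of pants so that the maps agree.
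\end{proof}

\section{Realizing representations by cone-surfaces}\label{s:energy}

\begin{prop}\label{p:real}
Let $\rho$ be admissible, with angles $\theta$. There is exactly one $X_\rho\in\mathcal T$ such that $(X_\rho,\theta)$ has holonomy $\rho$.

Suppose that $\sys(\rho)\ge\varepsilon$, and that $\theta_i<\theta_i^+<2\pi$ with $\sum\theta_i^+<2\pi|\chi(S)|$. Then the conformal classes of all the surfaces $M_\gamma$ lie within a Teichm\"uller distance of $X_\rho$ that depends only on $S$, $\varepsilon$ and $\theta^+$.
\end{prop}

\begin{proof}
Write $\theta_i=2\pi p_i/q_i$ in lowest terms. Then $\rho$ factors through the group of the closed orbifold with points of orders $q_i$. This orbifold is hyperbolic, since $2\pi/q_i\le\theta_i$, so it has a finite regular cover which is a closed surface. As $\Vol(\rho)\ne0$, the representation is non-elementary.

For each $X\in\mathcal T$ there is therefore a unique equivariant harmonic map $f_X$ to $\HH^2$, and it minimizes energy \cite{Do,Co}. Its energy $E(X)$ is smooth on $\mathcal T$. The differential of $E$ is a fixed nonzero multiple of the Hopf differential $\varphi$ \cite{Tr,GW,Sl}.

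In a conformal coordinate put $H_+=|\partial f_X|^2$ and $H_-=|\bar\partial f_X|^2$. The standard formulas \cite{SY} are
\[
E=\int(H_++H_-),\qquad\Vol(\rho)=\int(H_+-H_-),\qquad|\varphi|^2=H_+H_-,
\]
and $\Delta\log H_+=2(H_+-H_-)$ away from the zeros of $H_+$. Put
\[
F=\int H_-=\tfrac12\big(E-\Vol(\rho)\big).
\]

\emph{Step 1: $H_+\ge g_{X,\theta^+}$.} The derivative $\partial f_X$ is a holomorphic section of a line bundle. It is not identically zero, because $\Vol(\rho)>0$. By equivariance, its order of vanishing in an orbifold chart at the $i$th point is congruent to $p_i-1$ modulo $q_i$. So the metric $H_+|dz|^2$ has cone angle at least $\theta_i$ there, and cone angle greater than $2\pi$ at any other zero. If $g$ is the genus, the Gauss--Bonnet formula reads
\[
\Vol(\rho)=2\pi(2g-2)+\sum(2\pi-\text{cone angle}).
\]
Comparing this with the definition of admissibility, we see that the angles are exactly $\theta_i$ and that there are no other zeros.

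Consequently $\log(H_+/g_{X,\theta^+})$ is smooth on $S$ and tends to $+\infty$ at the punctures. At its minimum we have $0\le2(H_+-H_-)-2g_{X,\theta^+}$, so the minimum is nonnegative.

\emph{Step 2: a gradient inequality.} By Step 1,
\[
F=\int\frac{|\varphi|^2}{H_+}\le\int\frac{|\varphi|^2}{g_{X,\theta^+}} .
\]
The length--area inequality gives $|\gamma|^2\le2E(X)\operatorname{Ext}_X(\gamma)$, where $\operatorname{Ext}$ is extremal length. By Mumford's criterion, the set $\{E\le E_0\}$ projects into a compact subset of moduli space that depends only on $\varepsilon$ and $E_0$. Over this subset the norm in (F1), the Weil--Petersson norm and the Teichm\"uller norm are comparable. Hence, for the Weil--Petersson gradient,
\begin{equation}\label{e:PL}
F\le C\,\|\nabla F\|^2\quad\text{on }\{E\le E_0\},\qquad C=C(S,\varepsilon,E_0,\theta^+).
\end{equation}

\emph{Step 3: the flow.} The sublevel sets of $E$ are complete, so the flow of $-\nabla F$ exists for all positive time. Along it, while $F>0$, \eqref{e:PL} gives
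\[
\frac{dF}{dt}\le-\frac FC,\qquad\frac{d\sqrt F}{dt}\le-\frac{\|\nabla F\|}{2\sqrt C}.
\]
So the flow line from $X$ has length at most $2\sqrt{CF(X)}$, and it converges to a point of $Z=F^{-1}(0)$. The convergence is locally uniform in $X$. Thus $Z$ is a continuous image of $\mathcal T$, and so it is nonempty and connected.

If $X\in Z$, then $f_X$ is holomorphic. By Step 1 it is the developing map of a cone metric with angles $\theta$. Conversely, the developing map of such a metric is holomorphic, hence harmonic. So $Z$ consists of the $X$ for which $(X,\theta)$ has holonomy $\rho$.

Each such surface has a geodesic triangulation with vertices at the cone points, obtained by subdividing its Delaunay decomposition. The edge lengths are distances between fixed points of peripheral elements. They are therefore determined by $\rho$ and the isotopy class of the triangulation. Hence $Z$ is countable. Being connected, it is a single point $X_\rho$.

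Finally, the map in Lemma \ref{l:pleat} has energy $\operatorname{Area}(M_\gamma)\le2\pi|\chi(S)|$. Apply the bound on the length of flow lines with $E_0=2\pi|\chi(S)|$.
\end{proof}

\begin{lem}\label{l:stable}
Let $\rho_k\to\rho$, where $\rho$ fixes no point of $\partial\HH^2$. Suppose that for each $k$ and each interior curve $\gamma$ there is a cone-surface with angles in $[0,\pi)$ and a $\rho_k$-equivariant map as in Lemma \ref{l:pleat}. Suppose that the conformal classes of these surfaces lie in one compact set, and that their areas are bounded away from $0$. Then there is $K$ such that $\rho_k$ is $K$-stable for all large $k$.
\end{lem}

\begin{proof}
By (F1) the metrics lie in a compact family. So for some fixed $l>0$, the circles or horocycles of length $l$ about the punctures bound disjoint embedded discs. The complementary cores are uniformly bi-Lipschitz to a fixed compact surface, compatibly with the markings.

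The simple geodesic $\gamma$ misses the cone points, and makes at most one full turn during each excursion into a disc. Replace each excursion by the homotopic boundary arc. That arc has length at most $l$, and its length is comparable to that of the excursion. We obtain a path in the core whose image under $f$ is a uniform quasi-geodesic in $\HH^2$.

Since $f$ is $1$-Lipschitz, the path is also a uniform quasi-geodesic in the universal cover of the core. It therefore stays a bounded distance from the axis of $\gamma$ in the Cayley tree. So, for a base point $x_0$, the orbit map $v\mapsto\rho_k(v)f(x_0)$ is uniformly quasi-isometric on that axis.

The generators move $f(x_0)$ a bounded distance. As $\rho$ has no fixed point at infinity, $f(x_0)$ remains in a bounded set for large $k$. We may therefore replace it by $o$.
\end{proof}

\section{The four-holed sphere with a parabolic curve}\label{s:four}

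This section contains an explicit computation, needed for the limiting case in \S\ref{s:systole}. Fix real numbers $x_1,x_2,x_3,a_1,\dots,a_4,h_0,R$ with $R>0$ and
\[
x_2-x_1=a_1+a_2=-(a_3+a_4)=m>0,\qquad h_0>|a_1|,|a_2|,\qquad R>a_3,a_4 .
\]
For $h\ge h_0$ and $i=1,2$, let $N_i=N(x_i,a_i,h)$, a rotation with centre $p_i$. For $j\in\mathbb Z$, let $A_j=N(x_3+jm,a_3,R)$ if $j$ is even and $A_j=N(x_3+jm,a_4,R)$ if $j$ is odd. With $T(z)=z+2m$, we have as isometries
\[
N_1N_2=T^{-1},\qquad A_jA_{j-1}=T,\qquad TA_jT^{-1}=A_{j+2}.
\]
Let $W(h)$ be the $T$-invariant broken geodesic through $\dots,p_1,p_2,Tp_1,\dots$, ordered from left to right. Its edges all have the same length $e$. At each vertex, the corresponding conjugate of $N_1$ or $N_2$ carries the next edge to the previous one.

\begin{lem}\label{l:four}
Suppose that for $h=h_0$:
\begin{itemize}
\item[(a)] none of the elements $N_1A_j$ and $N_1A_j^{-1}N_2A_j$ is elliptic;
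\item[(b)] if $A_0$ and $A_1$ are both elliptic, then the angles of $N_1,N_2,A_0,A_1$ sum to less than $4\pi$.
\end{itemize}
Then there are no $h\ge h_0$, $j\in\mathbb Z$ and $z,z'\in W(h)$ with $z\le z'\le Tz$ and $A_jz=z'$.
\end{lem}

\begin{proof}
Put $q_i=h_0^2-a_i^2$ for $i=1,2$, and $q_i=R^2-a_i^2$ for $i=3,4$. Suppose all four are positive, and write the four angles as $\pi+2\phi_i$. Then
\[
\tan\frac{\phi_1+\phi_2}2=\frac m{\sqrt{q_1}+\sqrt{q_2}},\qquad\tan\frac{\phi_3+\phi_4}2=\frac{-m}{\sqrt{q_3}+\sqrt{q_4}} .
\]
So (b) says:
\begin{equation}\label{e:area}
\text{if }q_3,q_4>0,\text{ then }\sqrt{q_3}+\sqrt{q_4}<\sqrt{q_1}+\sqrt{q_2}.
\end{equation}

\emph{Step 1: traces.} Let $t_j=-\tr N_1A_j$ and $t_j'=-\tr N_1A_j^{-1}N_2A_j$. We shall show that
\begin{equation}\label{e:ge2}
t_j\ge2\quad\text{and}\quad t_j'\ge2\qquad\text{for all $j$ and all $h\ge h_0$.}
\end{equation}
By \eqref{e:tr}, $-\tr N_2A_j=t_{j-1}$. We have $N_1N_2A_jA_{j-1}=I$ as matrices. The relation $\tr B\tr B'=\tr BB'+\tr BB'^{-1}$ then gives
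\begin{equation}\label{e:edge}
t_j'=t_jt_{j-1}-2-\frac{4a_1a_2}{h^2}-\frac{4a_3a_4}{R^2}.
\end{equation}
Shift the index, interchanging $a_3$ and $a_4$ if necessary, so that $x_1\le x_3\le x_2$. Put
\[
\xi=x_3-x_1,\qquad\xi'=x_2-x_3,\qquad\sigma=a_1+a_3,\qquad\sigma'=a_2+a_3,
\]
and $\kappa=\sigma^2-\xi^2$, $\kappa'=\sigma'^2-\xi'^2$. By \eqref{e:tr},
\begin{equation}\label{e:t}
hR(t_0-2)=(h-R)^2-\kappa,\qquad hR(t_{-1}-2)=(h-R)^2-\kappa' .
\end{equation}
The same formula shows that $t_j\ge t_0$ for even $j$, and $t_j\ge t_{-1}$ for odd $j$. In view of \eqref{e:edge}, it suffices to prove \eqref{e:ge2} for $t_0$, $t_{-1}$ and $t_0'$.

Let $U=h^2-R^2+\sigma\sigma'$ and $B_\pm=\sigma\xi'\pm\sigma'\xi$. We have
\[
m=\xi+\xi',\qquad 4a_1a_2=m^2-(\sigma-\sigma')^2,\qquad 4a_3a_4=m^2-(\sigma+\sigma')^2 .
\]
Expanding \eqref{e:edge} with these relations gives
\begin{equation}\label{e:F}
h^2R^2(t_0'-2)=(U-\xi\xi')^2-4R^2\xi\xi'-B_-^2=(U+\xi\xi')^2-4h^2\xi\xi'-B_+^2 .
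\end{equation}
Since $-\sigma=a_2+a_4$ and $-\sigma'=a_1+a_4$, we have $|\sigma|,|\sigma'|<h+R$. So $t_0,t_{-1}>-2$. Also $t_0'>-2$, by \eqref{e:rot}. By (a), all three are at least $2$ when $h=h_0$.

\emph{Step 2: the trace $t_0'$.} At $h=h_0$, the second expression in \eqref{e:F} gives $|U+\xi\xi'|\ge(4h_0^2\xi\xi'+B_+^2)^{1/2}$. Suppose that $U+\xi\xi'\le0$. Then
\[
(q_3+q_4)-(q_1+q_2)=-2U\ge2|B_+| .
\]
Moreover $m(\sigma+\sigma')=2B_++(\xi-\xi')(\sigma-\sigma')$, so
\[
|q_3-q_4|=m|\sigma+\sigma'|\le2|B_+|+m|\sigma-\sigma'|=2|B_+|+|q_1-q_2| .
\]
Hence $q_3+q_4\ge q_1+q_2$ and $\min(q_3,q_4)\ge\min(q_1,q_2)>0$. These imply $\sqrt{q_3}+\sqrt{q_4}\ge\sqrt{q_1}+\sqrt{q_2}$, contrary to \eqref{e:area}.

Thus $U+\xi\xi'\ge2h_0\sqrt{\xi\xi'}\ge2\xi\xi'$, since $h_0>m/2\ge\sqrt{\xi\xi'}$. The first expression in \eqref{e:F} now gives
\begin{equation}\label{e:U}
U-\xi\xi'\ge(4R^2\xi\xi'+B_-^2)^{1/2}
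\end{equation}
at $h=h_0$. As $U$ increases with $h$, this persists for $h\ge h_0$. So $t_0'\ge2$ there.

\emph{Step 3: the traces $t_0,t_{-1}$.} By \eqref{e:t}, we are done if $h_0\ge R$ or if $\kappa,\kappa'\le0$. Suppose that neither holds. By \eqref{e:U},
\[
0<R^2-h_0^2\le\sigma\sigma'-\xi\xi'-|B_-| .
\]
Since $(\sigma\sigma'-\xi\xi')^2-B_-^2=\kappa\kappa'$, we get $(R^2-h_0^2)^2\le\kappa\kappa'$. So $\kappa$ and $\kappa'$ are both positive. By \eqref{e:t},
\[
R^2-h_0^2\le\max(\kappa,\kappa')\le(R-h_0)^2,
\]
which is impossible for $0<h_0<R$. This proves \eqref{e:ge2}.

\emph{Step 4: conclusion.} By \eqref{e:rot}, $t_j'\ge2$ means that $d(A_jp_1,p_2)\ge e$. Also $d(A_jp_2,Tp_1)=d(p_2,A_{j-1}p_1)\ge e$. Conjugating by $T$, we obtain
\[
d(A_jp,p')\ge e\quad\text{for all $j$ and all consecutive vertices $p<p'$.}
\]
Suppose that $A=A_j$ sends $z$ to $z'$ as in the statement. Let $p<p'<p''$ be consecutive vertices with $z\in[p,p']$. After replacing $(A_j,z,z')$ by $(A_{j+1},z',Tz)$ if necessary, we may assume that $z'$ lies in $[p,p']$ or in $[p',p'']$.

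In the first case,
\[
e\le d(Ap,p')\le d(p,z)+d(z',p')=e-d(z,z').
\]
So $z=z'$ and equality holds throughout. This forces $z=p'$ or $Ap=p$. Either way $A$ fixes a vertex.

In the second case put $\lambda=d(z,p')$ and $\lambda'=d(p',z')$. Then
\[
e\le d(Ap,p')\le e-\lambda+\lambda',\qquad e\le d(Ap',p'')\le e+\lambda-\lambda' .
\]
So $\lambda=\lambda'$, and the rotation at $p'$ sends $z'$ to $z$.

In both cases, for the rotation $N$ at some vertex, $NA$ fixes a point of $\HH^2$. But $-\tr NA$ is one of the $t_i$, hence at least $2$. So $NA$ acts trivially. It follows that $h=R$ and $\{a_3,a_4\}=\{-a_1,-a_2\}$. As $h\ge h_0$, this contradicts \eqref{e:area}.
\end{proof}

\section{Bounding the systole}\label{s:systole}

\begin{prop}\label{p:sys}
Let $(X,\theta)$ be separated, with cusps allowed, and let $\theta^k\to\theta$. Suppose that the holonomy $\rho_k$ of $(X,\theta^k)$ is admissible for every $k$. Then $\inf_k\sys(\rho_k)>0$.
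\end{prop}

\begin{proof}
Suppose not. After passing to a subsequence, there are interior curves $\gamma_k$ with $\rho_k$-lengths $2b_k\to0$. We take $k$ large, and pass to further subsequences freely.

Choose $\eta>0$ smaller than every $1+\cos\frac{\theta_i}2$, and smaller than every positive number of the form $\cos\frac{\theta_i}2+\cos\frac{\theta_j}2$. A pair of pants adjacent to $\gamma_k$ then has $c+c'\ge\eta$, unless its other two boundary components are punctures with $\theta_i+\theta_j\ge2\pi$. Call such a pair of pants \emph{exceptional}. Let $w_k\to\infty$ be given by Lemma \ref{l:collar}.

Every interior curve crosses a member of a fixed finite filling family, and the $\rho_k$-lengths of this family are bounded. By Lemma \ref{l:collar}, $\gamma_k$ must therefore bound an exceptional pair of pants $\Pi$. Let its punctures be $P_1,P_2$, so that $\theta_1+\theta_2\ge2\pi$. The other side $Y$ of $\gamma_k$ is not exceptional, since $(X,\theta)$ has positive area.

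We shall construct a cone-surface with holonomy $\rho_k$ in which $P_1$ and $P_2$ are too close together.

\emph{Step 1: realizing $Y$.} We claim that $\rho_k|_Y$ is the holonomy of a cone-surface with angles given by $\theta^k$ and with geodesic boundary $\gamma_k$. If $Y$ has no punctures, the construction of Lemma \ref{l:pleat} has no folds on $Y$, and gives the claim.

Otherwise double $Y$ along $\gamma_k$, and double $\rho_k|_Y$ using reflection in the axis of $\gamma_k$. The doubled representation has the volume required for admissibility. This volume is positive for large $k$, because
\[
\Vol(\rho_k|_Y)=\Vol(\rho_k)+\theta_1^k+\theta_2^k-2\pi .
\]
Interior curves of the double that do not cross $\gamma_k$ have length at least $\sys(\rho_k)$. The others have length at least $w_k$, by Lemma \ref{l:collar} and the remark after it. So the doubled representation is admissible.

By Proposition \ref{p:real} it is the holonomy of a unique cone-surface. By uniqueness, the reflection of the double is realized by an isometry. The fixed curve of this isometry is a closed geodesic, and cutting along it proves the claim.

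Attach a funnel to $Y$ along $\gamma_k$, and call the result $\overline Y$. The collar of width $w_k$ about $\gamma_k$ is embedded in $\overline Y$ and contains no cone point. Indeed, the first obstruction to widening a collar is a simple orthogonal arc from $\gamma_k$ to itself or to a cone point. Its length is bounded below by Lemma \ref{l:collar}(i) or (ii).

\emph{Step 2: the region to be removed.} Let $N_1^k,N_2^k$ be the holonomies about $P_1,P_2$, with centres $p_1^k,p_2^k$. Put $T_k=(N_1^kN_2^k)^{-1}$, a translation along the axis $\Lambda_k$ of $\gamma_k$. By \eqref{e:rot},
\begin{equation}\label{e:dk}
d(p_1^k,p_2^k)\to r(\theta_1)+r(\theta_2).
\end{equation}
Let $W_k$ be the $T_k$-invariant broken geodesic through $p_1^k,p_2^k,T_kp_1^k$. The point $p_2^k$ is equidistant from its two neighbours, so $W_k$ is a graph over $\Lambda_k$. Let $\Omega_k$ be the closed region bounded by $W_k$ that contains the end of the funnel.

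\smallskip
\noindent\textbf{Claim.} \emph{For large $k$, the inclusion of the end of the funnel extends to a locally isometric embedding of $\Omega_k/\langle T_k\rangle$ in $\overline Y$ that misses the cone points.}
\smallskip

Put $c_i=\cos(\theta_i^k/2)$. By \eqref{e:depth} applied to $\Pi$, the point $p_1^k$ lies at signed depth $\delta_1$ on the $Y$ side of $\Lambda_k$, where
\[
\sinh\delta_1=-\frac{c_1\cosh b_k+c_2}{\sin(\theta_1^k/2)\sinh b_k}.
\]
The symmetric formula holds for $\delta_2$. If $\theta_1+\theta_2=2\pi$, then $c_1+c_2\to0$, and so $\delta_i<w_k$. By convexity, $\Omega_k$ then lies in the union of the funnel and the collar, and the Claim follows.

\emph{Step 3: the Claim when $\theta_1+\theta_2>2\pi$.} Now $\delta_i-w_k$ is bounded. By \eqref{e:dk} we can conjugate so that $N_1^k$ and $N_2^k$ converge, with limiting product a parabolic fixing $\infty$. The limits are $N(x_i,a_i,h_0)$ as in \S\ref{s:four}, with $m=a_1+a_2>0$. Also $T_k\to T$, and $\Lambda_k$ shrinks to $\infty$.

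For $h\ge h_0$, move each $p_i^k$ perpendicularly towards $\Lambda_k$ through the distance
\[
\frac12\log\frac{h^2-a_i^2}{h_0^2-a_i^2}.
\]
This defines broken geodesics $W_k(h)$ converging to $W(h)$, and regions $\Omega_k(h)$ that shrink as $h$ increases. There is a fixed $h_1$ such that, for large $k$, the region $\Omega_k(h_1)$ lies in the union of the funnel and the collar.

Suppose that the Claim fails for infinitely many $k$. Decrease $h$ from $h_1$ until the embedding first fails, at $h_k\ge h_0$. At that moment the interior is still embedded. Either a point of $W_k(h_k)$ meets a cone point, or two points of $W_k(h_k)/\langle T_k\rangle$ meet each other.

Drop perpendiculars from the point or points concerned to $\gamma_k$. They form a simple arc in $Y$ from $\gamma_k$ to a cone point or to itself. In the second case the arc is essential, since otherwise the two points would agree modulo $T_k$. The arc and $\gamma_k$ span a pair of pants in $Y$. Its other two boundary loops have holonomies $\alpha_k,\alpha_k'$ satisfying
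\[
\alpha_k'\alpha_k=T_k,\qquad\alpha_kz_k=z_k',\qquad z_k\le z_k'\le T_kz_k
\]
for some $z_k,z_k'\in W_k(h_k)$. In the case of a cone point, $z_k=z_k'$.

Conjugating by powers of $T_k$, we may keep $z_k$ bounded. Then $\alpha_k$ and $\alpha_k'$ are bounded. Passing to the limit, we obtain $h\ge h_0$, points $z\le z'\le Tz$ of $W(h)$, and isometries $A_0,A_1$ with $A_1A_0=T$ and $A_0z=z'$.

We check the hypotheses of Lemma \ref{l:four}. By Lemma \ref{l:pants}, $A_0$ and $A_1$ have lifts with traces $2c,2c'$, where $c,c'>-1$ and $c+c'\ge\eta$, such that
\[
A_1A_0=-\begin{pmatrix}1&2m\\0&1\end{pmatrix}.
\]
Taking traces after multiplying by $A_0^{-1}$ shows that both lower left entries equal $(c+c')/m>0$. Hence $A_0,A_1$ have the form prescribed in \S\ref{s:four}, with $R=m/(c+c')$.

The elements in (a) are limits of holonomies of interior curves, lying in the four-holed sphere formed by $\Pi$ and the new pair of pants. So none of them is elliptic. If $A_0$ and $A_1$ are both elliptic, then $\alpha_k$ and $\alpha_k'$ are loops about punctures, and $S$ is a four-punctured sphere. Then (b) holds because $(X,\theta)$ has positive area. Lemma \ref{l:four} now gives a contradiction, and the Claim is proved.

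\emph{Step 4: surgery.} Remove the interior of $\Omega_k/\langle T_k\rangle$ from $\overline Y$, and glue the two boundary edges to each other by $N_2^k$. The angles on the remaining side of $W_k$ are $\theta_1^k$ and $\theta_2^k$. The result is therefore a marked cone-surface with angles $\theta^k$ and holonomy $\rho_k$. By the uniqueness in Proposition \ref{p:real}, it is $(X,\theta^k)$.

In this surface $P_1$ and $P_2$ are joined by a segment of length $d(p_1^k,p_2^k)$. By \eqref{e:dk} and (F1), their distance in $(X,\theta)$ is at most $r(\theta_1)+r(\theta_2)$. This contradicts separation.
\end{proof}

\section{Proofs of the theorems}\label{s:proofs}

\begin{proof}[Proof of Theorem \ref{t:main}]
\emph{Step 1: necessity and part \textup{(iii)}.} Suppose that $d_M(P,P')\le r(\theta)+r(\theta')$. A shortest path from $P$ to $P'$ is a simple geodesic segment. It misses the other cone points, since their angles are less than $2\pi$. The boundary $\gamma$ of a neighbourhood of this segment is an interior curve. By \eqref{e:rot} its holonomy is not hyperbolic, and it is elliptic if the inequality is strict.

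Assume that the inequality is strict and that $M$ is not a four-holed sphere. Then the first sum in \eqref{e:id} is nonempty. Applying a mapping class, we find a pair of pants in that sum whose boundary crosses $\gamma$. Its images under the powers of the Dehn twist about $\gamma$ are distinct. Their boundary traces are bounded, because twisting conjugates the holonomy on one side of $\gamma$ by powers of a rotation. Thus $e^{y/2}$ is bounded along this family, where $y=|\alpha|+|\beta|$. For $L_0\ne0$,
\[
\exp\Big(\frac{L_0}2G(L_0,y)\Big)-1=\frac{2\sinh(L_0/2)}{e^{y/2}+e^{-L_0/2}}
\]
is then bounded away from $0$. So is $G(0,y)$ when $L_0=0$. Hence the terms do not tend to zero.

From now on $M$ is separated. By Theorem \ref{t:TWZ} we may assume that it has a cone point.

\emph{Step 2: closing up the boundary.} There are cusped surfaces with one boundary geodesic of any given length and an arbitrarily wide embedded collar. To build one, choose a large even number of equally spaced points at infinity in a funnel, and cut along the geodesics joining consecutive points. Then glue these geodesics in adjacent pairs, matching their points nearest to the core.

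Attach such a surface to each boundary geodesic of $M$, with collar width greater than every $r(\theta_i)$. A path between two cone points either crosses a collar twice, or retracts into $M$ without increase of length. So we obtain a separated surface $(X,\theta)$ without boundary geodesics. Let $S$ be its underlying punctured surface. Distinct interior curves of $M$ are distinct interior curves of $S$.

\emph{Step 3: stability.} For $t\in[\frac12,1]$, let $\rho_t$ be the holonomy of $(X,t\theta)$. As $t$ decreases, distances increase by (F1), while the radii $r$ decrease. So all these surfaces are separated. Each $\rho_t$ contains a rotation, and hence fixes no point at infinity.

Let $I$ be the set of $t$ for which $\rho_t$ is stable. It is open by (F3). It contains $\frac12$, by Lemma \ref{l:stable} applied to the developing map of $(X,\theta/2)$, whose interior curves are realized by geodesics \cite[Theorem 4.1]{TWZ}.

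To see that $I$ is closed, let $t_k\in I$ tend to $t$. By (F1) and (F3), we can choose $\theta^k$ within $1/k$ of $t_k\theta$, with entries in $2\pi\mathbb Q\cap(0,2\pi)$ and different from $\pi$, so that $(X,\theta^k)$ has stable holonomy $\rho^k$. Each $\rho^k$ is admissible, and $\rho^k\to\rho_t$.

By Proposition \ref{p:sys}, $\sys(\rho^k)$ is bounded away from $0$. Apply Proposition \ref{p:real} with a fixed $\theta^+$ slightly greater than $t\theta$. Since $X_{\rho^k}=X$, the surfaces of Lemma \ref{l:pleat}, for all large $k$ and all $\gamma$, have conformal classes in one compact set. Their areas are at least $\Vol(\rho^k)$. By Lemma \ref{l:stable}, the $\rho^k$ are eventually $K$-stable for a single $K$. So is their limit $\rho_t$.

Hence $I=[\frac12,1]$. In particular every interior curve of $M$ is hyperbolic, which completes the proof of (i).

\emph{Step 4: analytic continuation.} Let $\mathcal U$ be a small connected neighbourhood of the path $\rho_t$ in the real-analytic manifold $\mathrm{Hom}(\pi_1S,\PSL(2,\mathbb R))$, consisting of stable representations. For each $\Delta_j$, the function $c_j=\cosh(L_j/2)$ extends analytically to $\mathcal U$, as half the trace of a continuous lift. We may assume that $c_j>-1$ on $\mathcal U$. Then $L_j$ is defined up to sign, and is either real or in $i(-2\pi,2\pi)$.

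Each summand of \eqref{e:id} is even in $L_0$ and in $L_j$. The arguments of its logarithms have the form $1+e^\zeta$. If at most one of $L_0,L_j$ is imaginary, then $|\operatorname{Im}\zeta|<\pi$. If both are imaginary, then $\operatorname{Re}\zeta<0$. So these arguments avoid $(-\infty,0]$, and each summand is real-analytic on $\mathcal U$.

By (F3), each point of $\mathcal U$ has a complex neighbourhood on which the complex lengths of all interior curves are holomorphic, with real parts at least $\|\gamma\|/K$. On this neighbourhood, all but finitely many summands are holomorphic. They are uniformly $O(e^{-(\|\alpha\|+\|\beta\|)/2K})$ in the first sum and $O(e^{-\|\beta\|/2K})$ in the second. By the polynomial bound in (F3), the series converge absolutely and uniformly. So the left side of \eqref{e:id} is real-analytic on $\mathcal U$.

Near $\rho_{1/2}$, the set $\mathcal U$ contains a nonempty open set of holonomies of cone-surfaces with all angles in $(0,\pi)$. On such a surface the boundary curves of $M$ are realized by disjoint closed geodesics. These cut out a cone-surface to which Theorem \ref{t:TWZ} applies. So \eqref{e:id} holds on a nonempty open subset of $\mathcal U$. It therefore holds on all of $\mathcal U$, and in particular at $\rho_1$. This proves (ii).
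\end{proof}

\begin{proof}[Proof of Theorem \ref{t:one}]
A surface with one cone point is separated. Apply Theorem \ref{t:main}, and multiply \eqref{e:id} by $\theta/2$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{c:angles} and \ref{c:all}]
The first assertion of Corollary \ref{c:angles} is immediate from Theorem \ref{t:main}. The remaining assertions use one construction.

Let $\theta+\theta'>2\pi$ and $0<d\le r(\theta)+r(\theta')$. Take the triangle with base $d$ and base angles $\pi-\theta/2$ and $\pi-\theta'/2$. By the cosine rule it exists, and its apex angle $\phi/2$ has cosine equal to the right side of \eqref{e:rot}. The apex is ideal when $d=r(\theta)+r(\theta')$. Double the triangle along the two sides at the apex. This gives a bigon with sides of length $d$ and corner angles $2\pi-\theta$ and $2\pi-\theta'$. It contains one cone point or cusp, of angle $\phi\in[0,\theta+\theta'-2\pi)$. As $d\to0$, the diameter of the bigon tends to $0$ and $\phi\to\theta+\theta'-2\pi$.

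For Corollary \ref{c:angles}, replace the two given cone angles by the single angle $\phi$. The area remains positive, so (F1) provides such a surface in a fixed conformal class. For small $d$ the bigon embeds around the new cone point. Remove it and glue the two resulting edges. This produces cone points of angles $\theta,\theta'$ at distance at most $d<r(\theta)+r(\theta')$.

For Corollary \ref{c:all}, reverse the construction. If $M$ is not separated, cut it along a shortest segment between two cone points that violate separation, and insert the bigon. The two cone points become smooth points, and a single new cone point or cusp appears. The holonomy outside a disc around the segment is unchanged. The number of cone points decreases, so after finitely many steps we reach a separated surface $M'$. Theorem \ref{t:main} applies to it unless it is a pair of pants.
\end{proof}

\end{document}
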